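\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand\beq{\begin{equation}}
\newcommand\eeq{\end{equation}}
\newcommand{\ds}[1]{#1 \hspace{-0.6em}/\,}
\newcommand\bk{{\bf k}}
\newcommand\bq{{\bf q}}
\newcommand\bp{{\bf p}}
\newcommand\bn{{\bf n}}

\begin{document}
\title{Magnetic susceptibility of cold quark matter\\ through order $\alpha_s$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The magnetic susceptibility of normal quark matter at zero temperature is evaluated completely through $O(\alpha_s)$, for arbitrary quark masses and flavor composition, including both spin and orbital motion. Gluon screening enters at order $\alpha_s\ln\alpha_s$, one order earlier than in the spin susceptibility, and the dynamically screened transverse gluons supply up to two thirds of this term. The hard contribution is obtained in closed form and the soft one as one-dimensional integrals. A color Hall current couples different flavors and generically gives a $T^{4/3}$ term at low temperature.
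\end{abstract}

Cold and dense QCD matter is of continuing interest because it may exist in the cores of compact stars \cite{alf08}. These stars carry strong magnetic fields \cite{har06}, so one would like to know how a Fermi sea of quarks responds to such a field. Lattice simulations do not reach this regime, but at high density the question can be answered at weak coupling.

Following the suggestion that quark matter may be ferromagnetic \cite{tat00}, Tatsumi and Sato evaluated its susceptibility at $T=0$ within Fermi-liquid theory \cite{tat08}. For a flavor with mass $m$, Fermi momentum $k$ and Fermi energy $E$ they found
\beq
\frac{\chi_{\rm Pauli}}{\chi_{\rm spin}}=1-\frac{C_F\alpha_s}{3\pi Ek}
\Big[m(2E+m)-\frac12(E^2+4Em-2m^2)\,\kappa\ln\frac2\kappa\Big],
\label{TS}
\eeq
where $\kappa=m_D^2/2k^2$ and $m_D$ is the Debye mass. Here screening enters at order $\alpha_s^2\ln\alpha_s$, and only through the longitudinal gluons. Later work added a $T^2\ln T$ term \cite{sat09} and the ring energy of polarized matter \cite{pal09}. All these studies leave out the orbital motion. For the nonrelativistic electron gas, however, the orbital part is known to contain the leading interaction effect at high density \cite{kan60,vig88}.

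The two-loop pressure of cold quark matter is known in very strong fields \cite{fra23}. For weak fields, Ferreira et al.\ have recently computed the total susceptibility of hot and dense matter with massless quarks through $O(\alpha_s^{3/2})$ \cite{fer26}. Their result requires $2\pi T\gtrsim m_D$ and diverges like $\ln T$ as $T\to0$. They anticipated that a resummation would produce an $\alpha_s\ln\alpha_s$ term, and left this resummation and the quark-mass effects open.

In this work we solve both problems for degenerate matter. We obtain the $\alpha_s\ln\alpha_s$ term and the full $O(\alpha_s)$ term at $T=0$ for any quark masses. The result is Eq.~(\ref{final}) below. As in Ref.~\cite{tat08}, we consider only the normal phase.

We define the susceptibility by the thermodynamic potential per volume,
\beq
\chi_M=-\left.\frac{\partial^2(\Omega-\Omega_{\rm vac})}{\partial B^2}\right|_{B=0},
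\eeq
in Heaviside--Lorentz units. The limit $B\to0$ is taken before $T\to0$, which removes the de Haas--van Alphen oscillations. Flavor $f$ has charge $e_f$, pole mass $m_f$, Fermi momentum $k_f=m_f\sinh\eta_f$, Fermi energy $E_f=m_f\cosh\eta_f$ and velocity $v_f=\tanh\eta_f$. We expand in $\alpha_s=g^2/4\pi$ at fixed $v_f$, and write $d_A=N_c^2-1=2N_cC_F$ and
\beq
a=\frac{C_F\alpha_s}{\pi},\quad X_f=\frac{N_ce_f^2}{6\pi^2},\quad
m_{D,f}^2=\frac{g^2E_fk_f}{2\pi^2},\quad \omega_{c,f}=\frac{e_fB}{E_f},
\eeq
with $m_D^2=\sum_fm_{D,f}^2$. For free quarks with chemical potentials $\mu_f$, the Euler--Maclaurin formula for the sum over Landau levels gives the familiar result
\beq
\chi_M^{(0)}=\sum_fX_f\,{\rm arccosh}(\mu_f/m_f).
\label{free}
\eeq

The interaction is included through the ring sum \cite{fre77},
\beq
\Omega_{\rm int}=\frac{d_A}{2}\int\frac{d^4Q}{(2\pi)^4}\ln\det\left[1+D_0(Q)\Pi(Q;B)\right].
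\label{ring}
\eeq
Here $Q=(\omega,\bq)$ is Euclidean, $D_0$ is the free gluon propagator, and $\Pi$ is the quark loop in the magnetic field. Since $\Pi$ is transverse, Eq.~(\ref{ring}) is gauge independent. The usual power counting shows that it is sufficient for our purpose. For hard gluon momenta, all other $B$-dependent diagrams are $O(g^4)$. For $Q\sim m_D$, the ring sum is $O(m_D^4)$ and the other diagrams are $O(g^2m_D^4)$, while each power of $B$ brings at most a factor $\omega_c/m_D$ (see Eq.~(\ref{vlasov})). Because $m_D^2\omega_c^2\sim g^2e_f^2B^2$, the soft rings contribute to $\chi_M$ at $O(g^2)$, and the omitted diagrams at $O(g^4)$ up to logarithms.

We divide the frequency integral at $|\omega|=\delta$, with $m_D\ll\delta\ll v_fk_f$. Above $\delta$ we keep the first order in $\Pi$, and below $\delta$ we use the hard-dense-loop (HDL) form of $\Pi$. The errors vanish as $m_D/\delta\to0$ and $\delta/v_fk_f\to0$.

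Let us begin with $|\omega|>\delta$. The flavors contribute separately here, so we drop the index $f$. We have
\beq
\Omega_{\rm hard}=-\frac{g^2N_cC_F}{2}\int\frac{d^4P\,d^4K}{(2\pi)^8}
\frac{{\rm tr}[\gamma_\mu S(P)\gamma_\mu S(K)]}{(P-K)^2},
\eeq
with $P_0=\nu_1+i\mu$ and $K_0=\nu_2+i\mu$. The Schwinger phases of the two propagators cancel. With $b=e_fB$ and $\Delta_P=P^2+m^2$, the remaining factor is, through $O(b^2)$ \cite{chy00},
\beq
S(P)=(m-i\ds P)\left(\frac1{\Delta_P}+\frac{2b^2P_\perp^2}{\Delta_P^4}\right)
+b\,\Sigma_z\frac{m-i\ds P_\parallel}{\Delta_P^2}+\frac{2ib^2\ds P_\perp}{\Delta_P^3}.
\eeq
Here $\perp$ denotes the two spatial directions normal to ${\bf B}$, and $\Sigma_z$ is the spin matrix along ${\bf B}$, with $\Sigma_z^2=1$. The $b^2$ term of the trace is $4b^2$ times
\beq
\left[\frac{4(2m^2+P\cdot K)P_\perp^2}{\Delta_P^4\Delta_K}
-\frac{4P_\perp\cdot K_\perp}{\Delta_P^3\Delta_K}+(P\leftrightarrow K)\right]
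-\frac{2P_\parallel\cdot K_\parallel}{\Delta_P^2\Delta_K^2}.
\label{trace}
\eeq

We do the spatial integrals first, in coordinate space, as in Ref.~\cite{arn94}. Isotropy allows the replacements $P_\perp^2\to\frac23\bp^2$, $P_\perp\cdot K_\perp\to\frac23\bp\cdot\bk$ and $P_\parallel\cdot K_\parallel\to P_0K_0+\frac13\bp\cdot\bk$. Let $M=(P_0^2+m^2)^{1/2}$ with ${\rm Re}\,M>0$. The Fourier transforms of $1/\Delta_P$, $1/\Delta_P^2$, $1/\Delta_P^3$ and $\bp^2/\Delta_P^4$ are then $e^{-Mr}$ times
\beq
\frac1{4\pi r},\qquad \frac1{8\pi M},\qquad \frac{1+Mr}{32\pi M^3},\qquad
\frac{3+3Mr-M^2r^2}{192\pi M^3}.
\eeq
A factor $\bp\cdot\bk$ becomes the product of the two radial derivatives, and the gluon gives $e^{-|\omega|r}/4\pi r$. By symmetry we may take $\omega=\nu_1-\nu_2>0$. The radial integral gives
\beq
\chi_{\rm hard}=X\frac a6\,I,\qquad
I=\int_{\delta<\omega<\Lambda}d\nu_1d\nu_2\,\big(F-F|_{\mu=0}\big),
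\label{Idef}
\eeq
where $\Lambda$ is an ultraviolet cutoff and
\begin{align}
F={}&(2m^2+P_0K_0)\sum_{i=1,2}\left(\frac3{M_i^3R}+\frac3{M_i^2R^2}-\frac2{M_iR^3}\right)
-\frac{9P_0K_0}{M_1M_2R^2}-\frac3{R^2}\nonumber\\
&-\left(\frac1{M_1}+\frac1{M_2}\right)\left(\frac1R+\frac{M_1+M_2}{R^2}+\frac{2M_1M_2}{R^3}\right).
\label{F}
\end{align}
Here $M_1$ and $M_2$ belong to $P_0$ and $K_0$, and $R=M_1+M_2+\omega$. The Fermi surface appears as the jump $M_i\to\pm ik$ at $\nu_i\to\pm0$. The only singularity of $F$ is at the corner $\nu_1\to+0$, $\nu_2\to-0$, where $R\to0$. The cutoff $\delta$ excludes this corner, so the Matsubara sums do tend to the integral (\ref{Idef}) as $T\to0$.

To evaluate $I$ we set $m=1$ for the moment and put $P_0=s_1=\sinh\theta_1$, $K_0=s_2=\sinh\theta_2$. Then $M_i=c_i=\cosh\theta_i$ and $R=e^{\theta_1}+e^{-\theta_2}$. Each $\theta_i$ runs in the strip $0<{\rm Im}\,\theta<\pi/2$ from $-\infty$ to $\theta_-$, and then from $\theta_+$ to $+\infty$, where $\theta_\pm=i\pi/2\pm\eta$. Along this broken path $\theta_1$ comes after $\theta_2$. We define
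\beq
\sigma=\frac{\theta_1+\theta_2}2,\quad t=\frac{\theta_1-\theta_2}2,\quad
w=e^{-2t},\quad \phi(w)=1+2(1-w)^2 .
\eeq
Partial fractions turn Eq.~(\ref{F}), multiplied by the Jacobian, into
\beq
c_1c_2F=\frac34\frac{\partial V}{\partial\theta_1}+\frac{\phi(w)}{4\cosh^2\sigma},
\label{split}
\eeq
with
\begin{align}
V(\theta_1,\theta_2)={}&(3+e^{2\theta_2})\frac{s_1}{c_1}+\frac{e^{-\theta_2}+3e^{\theta_2}}{c_1}+w^2\nonumber\\
&+\frac{3\theta_1-\frac12e^{-2\theta_1}+s_2(e^{\theta_1}-3e^{-\theta_1})}{c_2^2}.
\end{align}
We call the contributions of the two terms of Eq.~(\ref{split}) $I_1$ and $I_2$, and write $w_0=e^{-2\eta}=(1-v)/(1+v)$.

The first term is regular at the corner, so we can put $\delta=0$ in $I_1$. We join $\theta_-$ to $\theta_+$ by an arc $\Gamma$ passing below $i\pi/2$, and keep the ultraviolet boundary on $P_0-K_0=\Lambda$. By Cauchy's theorem, the ordered integral along the completed path equals the vacuum one. Removing the pairs with at least one point on $\Gamma$, we get
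\beq
I_1=-\int_\Gamma d\theta\,[J(\theta)+J(-\theta)]
+\frac34\int_\Gamma d\theta\,[V(\theta_+,\theta)-V(\theta,\theta)],
\label{I1a}
\eeq
where $J(\theta)=\frac34[V(\theta_\Lambda,\theta)-V(\theta,\theta)]$ and $\sinh\theta_\Lambda=\sinh\theta+\Lambda$. We have used the symmetry $(\theta_1,\theta_2)\to(-\theta_2,-\theta_1)$ of the integrand. The last integral restores the pairs that were removed twice. For $\Lambda\to\infty$,
\begin{align}
V(\theta,\theta)&=e^{2\theta}+7+\frac{d}{d\theta}\Big[\Big(3\theta-\frac72\Big)\tanh\theta\Big],\nonumber\\
J(\theta)+J(-\theta)&=-3+\frac{9(1+2\ln2\Lambda)}{4\cosh^2\theta}.
\end{align}
The last integral in Eq.~(\ref{I1a}) is elementary and equals $12\eta\coth\eta-14\eta+\frac{13}2-2w_0-\frac12w_0^2$. Hence
\beq
I_1=9\eta\coth\eta-\frac92\eta-\frac92(1+2\ln2\Lambda)\coth\eta
+\frac{39}8-\frac32w_0-\frac38w_0^2 .
\label{I1}
\eeq

The second term of Eq.~(\ref{split}), multiplied by $d\theta_1\wedge d\theta_2$, is the exterior derivative of $-\frac12\phi\tanh\sigma\,dt$. We therefore use Stokes' theorem. The diagonal $t=0$ does not contribute. On the four edges $\theta_i=\theta_\pm$, $\tanh\sigma$ equals $\coth(t+\eta)$ or $\coth(t-\eta)$ up to a sign. On the segment $\omega=\delta$ across the corner, $\tanh\sigma\simeq2ik/\delta$ and $t$ runs from $\eta-i\delta/2k$ to $\eta+i\delta/2k$, which gives $\phi(w_0)$. The boundary at infinity cancels against the vacuum once the edges are continued to a common upper limit $t_\infty\to\infty$. Thus
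\begin{align}
I_2&=\phi(w_0)+{\rm Re}\int_{\eta+i\delta/2k}^{t_\infty}\!dt\,\phi\coth(t-\eta)
-\int_0^{t_\infty}\!dt\,\phi\coth(t+\eta)\nonumber\\
&=\phi(w_0)\ln\frac k\delta+\phi(1/w_0)\ln(1-w_0)-3\eta+\frac32+\frac2{w_0}-2w_0-\frac{w_0^2}2 .
\label{I2}
\end{align}

Next we renormalize. The frequency cutoff preserves rotations and electromagnetic gauge invariance, but not boosts. Apart from the normalization of the quark field, we therefore need counterterms for the quark mass and for its limiting velocity. They are fixed by the on-shell vacuum self-energy with the same cutoff, which shifts the squared energy of a quark with momentum $\bp$ by
\beq
2g^2C_F\int\frac{d^4Q}{(2\pi)^4}\left[\frac2{\Delta_KQ^2}+\frac1{Q^2}-\frac1{\Delta_K}\right]
=a\left[\frac32(1+2\ln2\Lambda)-\bp^2\right].
\eeq
Here $K=P-Q$ and $P_0^2=-1-\bp^2$. The first term in the integral gives $(1+\ln2\Lambda)/4\pi^2$, and the other two give $(P_0^2+\frac12+\ln2\Lambda)/8\pi^2$. The bare quark must then have limiting velocity $c_0=1+a/2$ and rest energy $m_0=1-\frac34a(1+2\ln2\Lambda)$. Rescaling the momenta in Eq.~(\ref{free}) gives $Xc_0\,{\rm arccosh}(\mu/m_0)$ for such quarks, which adds to $I$ the term
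\beq
I_3=3\eta+\frac92(1+2\ln2\Lambda)\coth\eta .
\eeq
This cancels the cutoff dependence of Eq.~(\ref{I1}).

We express the result in terms of the density $N_ck^3/3\pi^2$. The exchange energy at $B=0$ gives $\mu=E+\frac a2(k-3m^2\eta/E)$ \cite{bay76,fre77}. Inserting this into Eq.~(\ref{free}) adds $I_4=3-9\eta(\coth\eta-\tanh\eta)$. The four terms sum to
\beq
I_1+I_2+I_3+I_4=\left[1+\frac{8v^2}{(1+v)^2}\right]\ln\frac k\delta+h(v),
\label{hard}
\eeq
where
\begin{align}
h(v)={}&7+9\Big(v-\frac12\Big)\eta+\frac{7v(3+2v)}{2(1+v)^2}+\frac{4v}{1-v}\nonumber\\
&+\left[1+\frac{8v^2}{(1-v)^2}\right]\ln\frac{2v}{1+v}.
\label{h}
\end{align}

We now turn to $|\omega|<\delta$. The HDL self-energy follows from the collisionless kinetic equation for the color fluctuations of the Fermi surface \cite{man96}, to which we add the Lorentz force. For $\omega>0$ it reads
\beq
\Pi_{ij}=\omega\sum_fm_{D,f}^2v_f^2\left\langle n_i
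\left(\omega+iv_f\bn\cdot\bq-\omega_{c,f}{\cal L}\right)^{-1}n_j\right\rangle .
\label{vlasov}
\eeq
The average is over the unit vector $\bn$, and ${\cal L}=\hat{\bf B}\cdot(\bn\times\nabla_{\bn})$ generates the cyclotron motion. Spin effects are suppressed relative to this by powers of $Q/k_f$. In the temporal gauge, the determinant in Eq.~(\ref{ring}) is that of $Q^2\delta_{ij}-q_iq_j+\Pi_{ij}$, up to a $B$-independent factor.

We take $\bq$ along the third axis and average over $\hat{\bf B}$ at the end. With $\xi=\omega/v_fq$, $\rho=(\xi+in_3)^{-1}$ and $\epsilon=\omega_{c,f}/v_fq$, each flavor contributes to $\Pi_{ij}$ the amount
\beq
m_{D,f}^2v_f^2\,\xi\left\langle\rho n_in_j+\epsilon\,\rho n_i{\cal L}(\rho n_j)
-\epsilon^2\rho\,{\cal L}(\rho n_i)\,{\cal L}(\rho n_j)+\dots\right\rangle .
\eeq
The zeroth order gives $\Pi_{33}=(\omega^2/q^2)\Pi_L$ and $\Pi_{11}=\Pi_{22}=\Pi_T$, where, with $A={\rm arccot}\,\xi$,
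\beq
\Pi_L=\sum_fm_{D,f}^2(1-\xi A),\qquad
\Pi_T=\frac12\sum_fm_{D,f}^2v_f^2\,\xi\left[(1+\xi^2)A-\xi\right].
\eeq
The first order is antisymmetric and describes a color Hall current. Up to a common sign, $(\Pi_{23},\Pi_{31},\Pi_{12})=(\omega/q^2)(\hat B_1H_L,\hat B_2H_L,\hat B_3H_T)$. The averages $\frac14\langle\rho^2(1+n_3^2)\rangle$ and $\frac12\langle\rho^2(1-n_3^2)\rangle$ give
\begin{align}
H_L&=\frac12\sum_fm_{D,f}^2\,\omega_{c,f}\Big(\xi A-\frac{\xi^2}{1+\xi^2}\Big),\nonumber\\
H_T&=\sum_fm_{D,f}^2\,\omega_{c,f}(1-\xi A).
\end{align}
The four functions $\Pi_{L,T}$ and $H_{L,T}$ depend on $Q$ only through $x=\omega/q$.

At second order we need only the diagonal elements. The average over $\hat{\bf B}$ replaces ${\cal L}u\,{\cal L}u$ by $\frac13(\nabla u)^2$, with the gradient taken on the unit sphere. We use
\begin{gather}
[\nabla(\rho n_3)]^2=\xi^2(1-n_3^2)\rho^4,\qquad
\sum_i[\nabla(\rho n_i)]^2=2\rho^2-(1-n_3^2)\rho^4,\nonumber\\
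\langle\rho^3\rangle=\frac{\xi}{(1+\xi^2)^2},\qquad
\langle(1-n_3^2)\rho^5\rangle=\frac{2\xi}{3(1+\xi^2)^3}.
\end{gather}
The $B^2$ term of $\ln\det$ is then
\begin{align}
Y={}&-\sum_f\frac{2m_{D,f}^2\omega_{c,f}^2}{9q^2}
\left[\frac{\xi^2}{v_f^2(1+\xi^2)^3}\frac1{q^2+\Pi_L}
+\frac{2\xi^2}{(1+\xi^2)^2}\frac1{Q^2+\Pi_T}\right]\nonumber\\
&+\frac{\omega^2H_T^2}{3q^4(Q^2+\Pi_T)^2}+\frac{2H_L^2}{3q^2(Q^2+\Pi_T)(q^2+\Pi_L)},
\label{Y}
\end{align}
and the soft contribution to the susceptibility is
\beq
\chi_{\rm soft}=\int_0^\delta d\omega\,{\cal S}(\omega),\qquad
{\cal S}(\omega)=-\frac{d_A}{2\pi^3B^2}\int_0^\infty dq\,q^2\,Y .
\label{S}
\eeq

At fixed $x$, the integral over $0<q<\delta/x$ is elementary. For $\delta\gg m_D$ the first line of Eq.~(\ref{Y}) gives
\beq
\sum_fX_f\frac a6\left[\ln\frac\delta{\omega_{L,f}}+\frac{8v_f^2}{(1+v_f)^2}\ln\frac\delta{\omega_{T,f}}\right].
\label{soft}
\eeq
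The two screening frequencies are of order $m_D$ and are defined by
\begin{align}
\ln\omega_{L,f}^2&=\frac{16}\pi\int_0^\infty\frac{\xi^2d\xi}{(1+\xi^2)^3}\ln\left[x^2\Pi_L(x)\right],\nonumber\\
\ln\omega_{T,f}^2&=\frac{4(1+v_f)^2}\pi\int_0^\infty\frac{\xi^2d\xi}{(1+\xi^2)^2(1+x^2)}
\ln\frac{x^2\Pi_T(x)}{1+x^2},
\label{scales}
\end{align}
with $x=v_f\xi$. Both weights integrate to one. The second line of Eq.~(\ref{Y}) converges for $\delta\to\infty$ and gives the Hall term
\beq
\chi_H=-\frac{d_A}{12\pi^3B^2}\int_0^\infty dx\left\{\frac{x^2H_T^2}{(1+x^2)\Pi_T}
+\frac{2H_L^2\ln[(1+x^2)\Pi_L/\Pi_T]}{(1+x^2)\Pi_L-\Pi_T}\right\}.
\label{hall}
\eeq
This term is $O(\alpha_s)$, although it first appears at three loops.

The dependence on $\delta$ cancels between Eqs.~(\ref{hard}) and (\ref{soft}) for every $v_f$. This checks the two independent calculations against each other. Adding them to the free term, we obtain the susceptibility at $T=0$,
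\beq
\boxed{\;\chi_M=\sum_f\frac{N_ce_f^2}{6\pi^2}\left\{\eta_f+\frac{C_F\alpha_s}{6\pi}
\left[\ln\frac{k_f}{\omega_{L,f}}+\frac{8v_f^2}{(1+v_f)^2}\ln\frac{k_f}{\omega_{T,f}}+h(v_f)\right]\right\}+\chi_H\;}
\label{final}
\eeq
up to terms of higher order in the coupling. Its ingredients are given in Eqs.~(\ref{h}), (\ref{scales}) and (\ref{hall}).

The leading interaction effect is paramagnetic for every quark mass. It is of order $\alpha_s\ln(1/\alpha_s)$, so at weak coupling it exceeds both corrections in Eq.~(\ref{TS}), and it survives for massless quarks. The transverse gluons supply a fraction $8v^2/(1+2v+9v^2)$ of it, which reaches $2/3$ at $v=1$. Dynamic screening thus matters even for a sharp Fermi surface, because virtual gluons with $\omega\sim m_D$ are sensitive to the cyclotron motion.

The flavor dependence has a simple structure. Since $\Pi_L$ and $\Pi_T$ are sums of positive terms, screening by an additional flavor always lowers the square bracket of the other flavors. The Hall term is never positive, and it contains products $e_fe_{f'}$ of different charges. It vanishes for $u$, $d$ and $s$ quarks with equal masses and densities.

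It is instructive to take the nonrelativistic limit, where
\beq
h(v)=7+\ln2v+9v+O(v^2\ln v).
\label{hNR}
\eeq
For a single flavor, the transverse and Hall terms vanish as $v\to0$. The substitution $\xi=\cot\vartheta$ gives $\omega_L^2=v^2m_D^2e^{\ell_L}$, with the first of the two constants
\beq
\ell_L=\overline{\ln(1-\vartheta\cot\vartheta)}\simeq-1.6944,\qquad
\ell_T=\overline{\ln[(2\vartheta-\sin2\vartheta)/4]}\simeq-2.2068 .
\eeq
The bar denotes the average over $0<\vartheta<\pi/2$ with weight $(4/\pi)\sin^22\vartheta$.\footnote{The values follow by averaging the series $\ln(\vartheta^2/3)+\vartheta^2/15+13\vartheta^4/3150+\dots$ and $\ln(\vartheta^3/3)-\vartheta^2/5-\vartheta^4/1050+\dots$ term by term. One has $\overline{\ln\vartheta}=\ln(\pi/2)-1+{\rm Si}(2\pi)/2\pi\simeq-0.32271$, and the averages of $\vartheta^2$, $\vartheta^4$, $\vartheta^6$ are $0.6975$, $0.6945$, $0.844$. Note also that $\overline{\ln\cot\vartheta}=0$.} We pass to the electron gas by setting $N_c=C_F=1$ and $m_D^2=4\alpha_smk/\pi$. Then $\alpha_s/v=\alpha_0r_s$, where $r_s$ is the usual density parameter and $\alpha_0=(4/9\pi)^{1/3}$. With $\chi_P=e^2v/4\pi^2$, Eq.~(\ref{final}) becomes
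\beq
\chi_M=\chi_P\left(1+\frac{\alpha_0r_s}\pi\right)
-\frac{\chi_P}3\left[1+\frac{\alpha_0r_s}{6\pi}\left(\ln\frac{\alpha_0r_s}\pi+4+\ell_L\right)\right].
\eeq
We have separated the exchange-enhanced Pauli term, which is the limit of Eq.~(\ref{TS}) at this order. The remaining bracket equals $1+0.02764\,r_s\ln r_s+0.01407\,r_s$, the known expansion of the orbital susceptibility \cite{vig88}. The next term in Eq.~(\ref{hNR}), $9v$, adds $a\chi_P$. This is exactly the effect of Schwinger's anomalous moment, $\chi_P\to(1+a/2)^2\chi_P$.

In the opposite limit $v\to1$ we find $h\to\frac92\eta+\frac{99}8$. The constant becomes $\frac{75}8$ if we omit $I_4$ and use $\mu$ as the variable. The mass singularity comes from the vacuum subtraction, which for light quarks is nonperturbative but independent of the density. We remove it by passing to the $\overline{\rm MS}$ scheme at the scale $\bar\Lambda$. For this we add the known two-loop vacuum term, written with the pole mass \cite{che96},
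\beq
\chi_{\rm vac}^{\overline{\rm MS}}=-\sum_fX_f\left[\Big(1+\frac{3a}4\Big)\ln\frac{\bar\Lambda}{m_f}+\frac{45a}{32}\right].
\eeq
For massless flavors Eq.~(\ref{scales}) gives $\omega_{L,T}^2=m_D^2e^{\ell_{L,T}}$, so that
\beq
\chi_M^{\overline{\rm MS}}=\sum_fX_f\left\{\Big(1+\frac{3a}4\Big)\ln\frac{2\mu_f}{\bar\Lambda}
+a\left[\frac12\ln\frac{\mu_f}{m_D}+\frac5{32}-\frac{\ell_L+2\ell_T}{12}\right]\right\}+\chi_H .
\label{massless}
\eeq
For three flavors with equal chemical potentials, $\chi_H=0$ and the square bracket equals $\frac14\ln(\pi/6\alpha_s)+0.665$.

The calculation extends to temperatures $T\ll v_fk_f$ if we replace the integral over $\omega$ in Eq.~(\ref{S}) by $2\pi T\sum_{n\geq1}$, with $\omega=2\pi nT$. The static HDL self-energy does not depend on $B$, so the term $n=0$ is absent. For $T\gg m_D$ screening is negligible and the sum is harmonic. Then $\chi_H$ drops out, and both $\omega_{L,f}$ and $\omega_{T,f}$ are replaced by $2\pi Te^{-\gamma_E}$. The square bracket of Eq.~(\ref{massless}) becomes
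\beq
\frac12(\ln y+\gamma_E)+\frac5{32},\qquad y=\frac{\mu}{2\pi T}.
\label{hot}
\eeq
We can compare this with Eq.~(4.1) of Ref.~\cite{fer26}, with both renormalization scales set to $\bar\Lambda$. For large $y$ the functions ${\cal N}$, ${\cal M}$ and ${\cal Z}$ defined there tend to $2\ln y$, $2/y$ and $-1/y^2$. The $O(\alpha_s)$ term then agrees exactly with ours, the constant arising as $(-23+32-4)/32$. Equation (\ref{massless}) shows how screening cuts off its $\ln T$ divergence.

For $T\ll m_D$ we need ${\cal S}(\omega)$ at small $\omega$. The $H_T^2$ term of Eq.~(\ref{Y}) is dominated by $q^3\sim m_*^2\omega$, where $\Pi_T\simeq m_*^2\omega/q$ and $m_*^2=g^2\sum_fk_f^2/8\pi$. All the other terms are $O(\omega\ln\omega)$. Using $\int_0^\infty dz\,(1+z^3)^{-2}=4\pi/9\sqrt3$, we find
\beq
{\cal S}(\omega)\simeq-C\omega^{1/3},\qquad
C=\frac{32\,d_A\,m_*^{2/3}}{27\sqrt3\,\pi^4}\left(\frac{\sum_fe_fk_f}{\sum_fk_f^2}\right)^2 .
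\eeq
The limit $T\to0$ therefore exists. The Euler--Maclaurin formula for a power singularity at the end point \cite{nav61} gives
\beq
\chi_M(T)-\chi_M(0)=|\zeta(-1/3)|\,C\,(2\pi T)^{4/3}+O(T^2\ln T),
\eeq
in the perturbative range $\alpha_s\ln(m_D/T)\ll1$. Fractional powers due to Landau damping are known from the specific heat, where they are subleading \cite{ger04}. Here the fractional power dominates the $T^2\ln T$ term of Ref.~\cite{sat09}. The exception is $\sum_fe_fk_f=0$, which holds for equal $u$, $d$ and $s$ densities.

We have obtained the full magnetic susceptibility of cold, normal quark matter through $O(\alpha_s)$ for arbitrary quark masses. Its leading interaction term and, in general, its leading temperature dependence come from the orbital motion of quarks coupled to soft gluons. The result is a weak-coupling expansion. It does not decide whether $\chi_M$ diverges at $\alpha_s\simeq2$, as was found from Eq.~(\ref{TS}) in Ref.~\cite{tat08}. The screening term of Eq.~(\ref{TS}) belongs to the next order, whose complete evaluation remains open, as does the inclusion of pairing.

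\end{document}
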